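\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcY}{\mathcal{Y}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
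\DeclareMathOperator{\kReg}{kReg}
\DeclareMathOperator{\wReg}{wReg}
\DeclareMathOperator{\chr}{char}

\title[Degree and syzygies in weighted projective space]{The Gruson--Lazarsfeld--Peskine and del Pezzo--Bertini theorems in weighted projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the syzygies of a curve in an arbitrary weighted projective space in terms of its degree. In characteristic zero, the ideal of a non-degenerate integral curve $C\subseteq\bfP(w_0,\dots,w_n)$, with $w_0\le\dots\le w_n$, is generated in degrees less than $\frac32w_0w_{n-1}w_n\deg(C)$. If $w_0=1$, this holds in every characteristic and is asymptotically optimal up to the factor $\frac32$, which can be dropped when $w_{n-1}\mid w_n$. For divisible weighted projective spaces, we also classify the varieties of minimal degree in every dimension. We deduce that, apart from the classical exceptions, the arithmetically Cohen--Macaulay ones are determinantal scrolls, answering a question of Banks and Ramkumar.
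\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems show how the degree of a projective variety controls its equations. Del Pezzo and Bertini classified the non-degenerate varieties of smallest possible degree \cite{EH}, and these all have linear syzygies \cite{EG}. Gruson, Lazarsfeld and Peskine proved that the ideal of any non-degenerate integral curve $C\subseteq\bfP^n$ is $(\deg(C)-n+2)$-regular \cite{GLP}. Thus the syzygies of a curve depart from linearity by no more than its degree exceeds the minimum. For varieties of arbitrary dimension the corresponding statement is false \cite{MP}.

Much recent work seeks to carry such results to other toric ambient spaces. For curves in products of projective spaces, regularity bounds were obtained by Lozovanu \cite{Loz} and Cobb \cite{Cobb}, and the latter asks about more general toric varieties. In weighted projective space, Brown and Erman proved a version of Green's theorem for curves embedded by log complete series of high degree \cite{BEa}, and showed how to pass from regularity to Betti numbers \cite{BEb}. Syzygies have also been studied for certain rational curves \cite{DS} and for section rings of pointed curves \cite{BCS}. The curves in these three families are arithmetically Cohen--Macaulay.

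Our starting point is the work of Banks and Ramkumar \cite{BR}. They call $\bfP(w_0,\dots,w_n)$ \textbf{divisible} if $w_0=w_1=1$ and each weight divides the next. In such a space they find the minimal degree of a non-degenerate subvariety, construct determinantal scrolls attaining it, and compute the syzygies of these scrolls. They also observe that other varieties of minimal degree exist, and that these need not be arithmetically Cohen--Macaulay. This leaves the following questions.
\begin{enumerate}[label=(Question \arabic*), leftmargin=*]
\item How does the degree of an arbitrary weighted projective curve bound its syzygies?
\item What is the full list of varieties of minimal degree in a divisible space?
\item Which varieties on that list are determinantal, and how regular are the others?
\end{enumerate}

Our main result addresses Question 1 with no divisibility hypothesis. For weights $w_0\le\dots\le w_n$ with $n\ge2$, put
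\[
\Lambda=\min\left\{w_n^2,\ w_{n-1}^2\left\lceil\frac{w_n}{w_{n-1}}\right\rceil\right\}.
\]
Then $w_{n-1}w_n\le\Lambda<\frac32w_{n-1}w_n$, and $\Lambda=w_{n-1}w_n$ if $w_{n-1}\mid w_n$.

\begin{main}[Theorem \ref{thm:GLP} and Proposition \ref{prop:sharp}]\label{A}
Assume that the characteristic does not divide $w_0$, and let $C\subseteq\bfP(w_0,\dots,w_n)$ be a non-degenerate integral curve. For $1\le q\le n$, the $q$-th module in the minimal free resolution of its coordinate ring is generated in degrees at most
\[
w_0\Lambda\deg(C)+w_{n-1}+\dots+w_{n-q+1}.
\]
In particular, $I_C$ is generated in degrees at most $w_0\Lambda\deg(C)$, and the weighted and Koszul regularities of $C$ are smaller than this number.

If $w_0=1$ or $\gcd(w_{n-1},w_n)=1$, then there are such curves of arbitrarily large degree for which $I_C$ needs a generator of degree at least $w_0w_{n-1}w_n(\deg(C)-n)$.
\end{main}

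No assumption is made on the singularities or the depth of $C$. One can apply the classical theorem after pulling back along $\bfP^n\to\bfP(\bfw)$, or after a Veronese embedding, but the coefficient of $\deg(C)$ is then the product of all the weights, or at least the square of their least common multiple. In Theorem \ref{A} it involves only three weights. This is the behavior of a plane curve, whose equation has degree exactly $w_0w_1w_2\deg(C)$.

As in \cite{GLP}, we approximate $I_C$ by a Fitting ideal and use the Eagon--Northcott complex. The obstacle is that the entries of a homogeneous presentation matrix over a weighted ring have many different degrees. We therefore give up homogeneity. We regard the affine cone over $C$ as a one-parameter degeneration of curves in ordinary projective space, and build a linear matrix for the whole family. A saturation argument then restores the grading.

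To answer Question 2, we introduce \textbf{tower scrolls} (Definition \ref{def:tower}). Such a variety is built from a tower of finite maps $\bfP^1\to\dots\to\bfP^1$, with one line for each distinct weight, together with a vector bundle on the top line.

\begin{main}[Theorem \ref{thm:class} and Proposition \ref{prop:cone}]\label{B}
Let $X$ be a non-degenerate subvariety of dimension $d$ in a divisible space $\bfP(1^{a_0},m_1^{a_1},\dots,m_k^{a_k})$ with $k\ge1$.
\begin{enumerate}
\item If $d\le a_k$, then $X$ has minimal degree if and only if it is a tower scroll, or the ambient space is $\bfP(1^2,2^{d+1})$ and $X$ is the cone over the surface $\Proj\kk[s,t,su,tu,u^2]\subseteq\bfP(1^2,2^3)$.
\item If $d>a_k$, then $X$ has minimal degree if and only if it is the cone over a variety of minimal degree in $\bfP(1^{a_0},\dots,m_{k-1}^{a_{k-1}})$.
\end{enumerate}
\end{main}

The classification settles \cite[Question 6.8]{BR}, which asks whether the arithmetically Cohen--Macaulay varieties of minimal degree are determinantal.

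\begin{main}[Theorem \ref{thm:ACM}]\label{C}
In a divisible space, every arithmetically Cohen--Macaulay variety of minimal degree and positive codimension is a determinantal scroll, or a cone over a quadric or a Veronese surface in the variables of weight one. A tower scroll is arithmetically Cohen--Macaulay if and only if all maps in its tower are isomorphisms.
\end{main}

For curves in a divisible space, a short reduction to the classical theorem gives a bound that also accounts for the codimension. The minimal degree of a curve is then $\delta_{\min}=\frac1{w_1}+\dots+\frac1{w_n}$.

\begin{main}[Theorem \ref{thm:div} and Example \ref{ex:surface}]\label{D}
The Koszul regularity of a non-degenerate integral curve $C$ in a divisible space satisfies
\[
\kReg(C)\le w_n+w_n^2\,(\deg(C)-\delta_{\min}),
\]
with equality for every curve of minimal degree. In contrast, surfaces of minimal degree in the spaces $\bfP(1^2,2^a)$ have unbounded Koszul regularity as $a$ grows.
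\end{main}

Section \ref{sec:prelim} fixes notation. We prove Theorem \ref{A} in Section \ref{sec:curves}, and Theorems \ref{B} and \ref{C} in Section \ref{sec:class}. In Section \ref{sec:div} we prove Theorem \ref{D}, show that it fails without divisibility, and end with two questions.

\section{Degree and regularity of subvarieties}\label{sec:prelim}

This section records our conventions and a lemma on products of linear series.

\begin{setup}
We work over an algebraically closed field $\kk$. The weights $\bfw=(w_0\le\dots\le w_n)$ are positive integers with no common factor, and $w^q$ is the sum of the $q$ largest. We write $S=\kk[x_0,\dots,x_n]$ with $\deg(x_i)=w_i$, and $\mfm$ for its homogeneous maximal ideal. Subvarieties of $\bfP(\bfw)=\Proj S$ are closed, integral and of positive dimension. A \textbf{cone} is obtained by adjoining variables, possibly none, to the coordinate ring.

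A subvariety $X$ is \textbf{non-degenerate} if $I_X\subseteq\mfm^2$, that is, if the variables generate $R=S/I_X$ minimally. Two such varieties differ by a graded automorphism of $S$ exactly when their graded coordinate rings are isomorphic, and we classify them up to this equivalence.

For a graded ring $R$ of dimension $d+1$ with Hilbert series $HS_R$, set
\[
\deg(R)=\lim_{z\to1}(1-z)^{d+1}HS_R(z),
\]
and put $\deg(X)=\deg(S/I_X)$. If $R$ comes from a non-degenerate variety, or has a nonzerodivisor of degree one, then $\dim R_j\sim\deg(R)j^d/d!$. Hence this is the degree used in \cite{BR}.
\end{setup}

\begin{definition}[{\cite{Ben,BEb}}]
The \textbf{weighted regularity} $\wReg(X)$ is the least $r$ such that $H^i_\mfm(R)_j=0$ for all $i$ and all $j>r-i$. The \textbf{Koszul regularity} $\kReg(X)$ is the least $r$ such that $H^i_\mfm(R)_j=0$ for all $i\ge1$ and all $j\ge r-w^{i-1}$.
\end{definition}

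\begin{lemma}\label{lem:hopf}
Let $V$ be a subspace of dimension $e+1\ge2$ of one graded piece of a graded domain over $\kk$, and let $q\ge2$. Then $\dim V^q\ge qe+1$. If equality holds, then $\Proj\kk[V]\subseteq\bfP^e$ is a rational normal curve.
\end{lemma}

\begin{proof}
Hopf's lemma states that $\dim UV\ge\dim U+\dim V-1$ for nonzero subspaces $U,V$ of such a domain. This gives the inequality, and shows that equality forces $\dim V^2=2e+1$. In that case $\Proj\kk[V]$ has codimension $c\le e-1$ and lies on $\binom e2$ independent quadrics. By Castelnuovo's bound (see \cite{Zak}), a non-degenerate variety of codimension $c$ lies on at most $\binom{c+1}2$ independent quadrics, with equality only if it has minimal degree. So it is a curve of minimal degree.
\end{proof}

\section{Syzygies of curves in arbitrary weighted projective spaces}\label{sec:curves}

In this section we prove Theorem \ref{A}, assuming $n\ge2$ throughout. We first treat the case in which one variable has weight one, allowing the curve to be reducible. The general case follows by a flat base change.

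\subsection{Homogenizations of affine curves}

\begin{thm}\label{thm:affine}
Let $S=\kk[t,x_1,\dots,x_n]$ have weights $1\le w_1\le\dots\le w_n$, and let $R=S/I$ be a graded quotient on which $t$ is a nonzerodivisor. Suppose that $C^\circ=\Spec R/(t-1)\subseteq\bfA^n$ is reduced of pure dimension one, and that its closure in the ordinary projective space $\bfP^n$ has degree $D$. Then for $1\le q\le n$,
\[
\Tor_q^S(R,\kk)_j=0\qquad\text{for all } j>w_n(D-1)+w^q.
\]
\end{thm}

The case $q=1$ is a statement about Gr\"obner bases: for every positive weight vector, the initial ideal of a reduced affine curve of degree $D$ is generated in weighted degrees at most $D$ times the largest weight.

We keep the hypotheses of Theorem \ref{thm:affine} for this subsection. Let $P=\kk[t][X_0,\dots,X_n]$, and write $P_l$ for its part of degree $l$ in the $X_i$. We identify $\Spec S$ with the chart $X_0\ne0$ of $\bfP^n\times\bfA^1$ by setting $X_0=1$ and $X_i=x_i$.

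Our first step combines two known constructions. A line bundle without cohomology on a curve gives a module with a linear resolution \cite{ES}, and a one-parameter degeneration of a curve $Y$ can be studied on a blow-up of $Y\times\bfA^1$ \cite{Mum}.

\begin{prop}\label{prop:matrix}
There is a matrix $\varphi$ over $S$ with $D$ rows, not necessarily homogeneous, such that
\begin{enumerate}
\item each entry is a $\kk[t]$-linear combination of $1,x_1,\dots,x_n$, and
\item the ideal $J$ of $D\times D$ minors is contained in $I$, and $\dim(I/J)\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y$ be the normalization of the closure of $C^\circ$ in $\bfP^n$. It is a disjoint union of smooth projective curves. The map $\nu:Y\to\bfP^n$ is given by sections $s_0,\dots,s_n$ of a line bundle $L$ of total degree $D$, where $s_0$ vanishes on no component. The rational map
\[
Y\times\bfA^1\dashrightarrow\bfP^n\times\bfA^1,\qquad
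(y,t)\mapsto\bigl([s_0(y):t^{w_1}s_1(y):\dots:t^{w_n}s_n(y)],\,t\bigr)
\]
is defined outside the finite set $\{s_0=t=0\}$. Resolve it by a sequence of point blow-ups $\pi:\mcY\to Y\times\bfA^1$ over this set, obtaining a proper morphism $f:\mcY\to\bfP^n\times\bfA^1$.

The substitution $x_i\mapsto t^{w_i}x_i$ identifies $R[t^{-1}]$ with $\kk[C^\circ][t^{\pm1}]$. Since $t$ is a nonzerodivisor, $R$ is reduced of pure dimension two, and $f(\mcY)$ meets the chart $\Spec S$ in $V(I)$. Moreover, $f$ is an isomorphism over a dense open subset of $V(I)$.

Choose a line bundle $\theta$ on $Y$ with $H^0(\theta)=H^1(\theta)=0$; on a component of genus $g$, a general bundle of degree $g-1$ will do. Let $\theta_\mcY$ be its pullback to $\mcY$, and set $\mcF=f_*\theta_\mcY$. Because $R\pi_*\mcO_\mcY=\mcO_{Y\times\bfA^1}$, the bundle $\theta_\mcY$ has no cohomology. The Leray spectral sequence gives $H^0(\mcF)=H^0(\theta_\mcY)$ and $H^1(\mcF)\subseteq H^1(\theta_\mcY)$, so both groups vanish. The higher cohomology of $\mcF$ vanishes because its support has fibers of dimension at most one over $\bfA^1$.

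The sheaf $\mcF$ has no $\kk[t]$-torsion, so it is flat over $\bfA^1$. For $\lambda\in\kk$, the sequence
\[
0\to\mcF\xrightarrow{\,t-\lambda\,}\mcF\to\mcF_\lambda\to0
\]
shows that $\mcF_\lambda$ has no cohomology. Its support has dimension at most one, so it is $1$-regular on $\bfP^n$. Therefore $H^1(\mcF_\lambda(l))=0$ for $l\ge0$, and $\bigoplus_{l\ge0}H^0(\mcF_\lambda(l+1))$ is generated in degree zero with linear relations \cite{EG}.

By cohomology and base change, the $P$-module $N=\bigoplus_{l\ge0}H^0(\mcF(l+1))$ has graded pieces that are free of finite rank over $\kk[t]$, and it specializes to the preceding module at every $\lambda$. Applying Nakayama's lemma in each degree and at each $\lambda$, we see that $P\otimes_{\kk[t]}N_0\to N$ is surjective, with kernel generated in degree one. Since $\mcF_1=\nu_*\theta$, the rank of $N_0$ is $\chi(\theta\otimes L)=D$. Thus $N$ is presented by a matrix with $D$ rows and entries in $P_1$. Let $\varphi$ be the result of setting $X_0=1$.

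The cokernel of $\varphi$ is the restriction of $\mcF$ to $\Spec S$. It has support $V(I)$, and it is isomorphic to $R$ at each minimal prime of $I$. Hence its Fitting ideal $J$ has radical $I$ and agrees with $I$ at these primes. This proves (2).
\end{proof}

Let $E$ be the Eagon--Northcott complex of $\varphi$. It has $E_0=S$ and $H_0(E)=S/J$, and it is exact away from $V(J)$ \cite[Appendix A2H]{Eis}. It need not be graded, but it maps to a graded complex with small twists. Put $\rho=w_n(D-1)$.

\begin{prop}\label{prop:factor}
The natural map $E\to R$ factors as $E\to E'\to R$, where $E'$ is a finite complex of graded free $S$-modules, the map $E'\to R$ is homogeneous, and $E'_p$ is generated in degrees at most $\rho+w^{\min(p,n)}$.
\end{prop}

\begin{proof}
Give $P$ a second grading, called weight, in which $t$ has weight $1$, $X_0$ has weight $0$, and $X_i$ has weight $w_i$ for $i\ge1$. Setting $X_0=1$ turns weight into the grading of $S$.

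Take the minimal multigraded resolution of $\kk[X_0,\dots,X_n]/(X_0,\dots,X_n)^D$ and tensor it with $\kk[t]$. Call the result $(G,\partial)$. Then $G_0=P$, and for $p\ge1$ we have $G_p=P\otimes_{\kk[t]}H_p$, where $H_p$ is the part of $G_p$ of $X$-degree $D+p-1$. In particular, $H_1=P_D$, and $\partial(H_p)\subseteq P_1\otimes H_{p-1}$ for $p\ge2$. Computing Tor with the Koszul complex exhibits $H_p/tH_p$ as a subquotient of
\[
\textstyle\bigwedge^p\langle X_0,\dots,X_n\rangle\otimes\kk[X_0,\dots,X_n]_{D-1}.
\]
So $H_p$ is free over $\kk[t]$ on elements of weight at most $\rho+w^{\min(p,n)}$.

Define weight-graded $\kk[t]$-submodules $Z_p\subseteq H_p$ by
\[
Z_1=\{h\in H_1: h|_{X_0=1}\in I\},\qquad
Z_p=\{h\in H_p:\partial h\in P_1\otimes Z_{p-1}\}\quad(p\ge2).
\]
Then $H_1/Z_1$ embeds in $R$, and $H_p/Z_p$ embeds in $P_1\otimes(H_{p-1}/Z_{p-1})$. By induction, $t$ is a nonzerodivisor on each graded module $H_p/Z_p$, which is therefore free. Hence $Z_p$ is a graded direct summand of $H_p$, and its generators obey the same bound on weights. The modules $P$ and $P\otimes Z_p$ form a subcomplex $G'\subseteq G$. Let $E'$ be obtained from $G'$ by setting $X_0=1$. It maps to $R$ by the definition of $Z_1$.

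Homogenize $\varphi$ to a matrix with entries in $P_1$, and let $\widetilde E$ be its Eagon--Northcott complex. For $p\ge1$, the generators of $\widetilde E_p$ have $X$-degree $D+p-1$. Since $G$ is a resolution, the identity of $P$ lifts to a map $\widetilde E\to G$ preserving $X$-degree. It sends the generators of $\widetilde E_p$ into $H_p$. Those of $\widetilde E_1$ land in $Z_1$ because $J\subseteq I$, and by induction those of $\widetilde E_p$ land in $Z_p$. So $\widetilde E$ maps to $G'$, and setting $X_0=1$ gives $E\to E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
We use local cohomology of complexes, with homological degree $i$ placed in cohomological degree $-i$. Let $K$ be the Koszul complex on $t,x_1,\dots,x_n$. Let $K_{\le q}$ be the subcomplex of terms of homological degree at most $q$, and set $K_{>q}=K/K_{\le q}$. We will embed $\Tor_q(R,\kk)$ in a quotient of $H^{-q}_\mfm(E'\otimes K_{>q})$ and then bound the degrees of the latter.

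The complex $R\otimes K$ has homology of finite length, so $\Tor_q(R,\kk)=H^{-q}_\mfm(R\otimes K)$. The module $H^{-q}_\mfm(R\otimes K_{\le q})$ is filtered by subquotients of $H^{i-q}_\mfm(R)\otimes K_i$ with $i\le q$, and these vanish since $H^0_\mfm(R)=0$. Hence
\begin{equation}\label{eq:inj}
\Tor_q(R,\kk)\hookrightarrow H^{-q}_\mfm(R\otimes K_{>q}).
\end{equation}

Let $Q$ be the mapping cone of $E\to R$. Then $H_0(Q)=0$, the module $H_1(Q)=I/J$ has dimension at most one, and $H_i(Q)=H_{i-1}(E)$ has dimension at most two for $i\ge2$. Grothendieck vanishing and the spectral sequence $H^s_\mfm(H_i(Q))\Rightarrow H^{s-i}_\mfm(Q)$ give $H^p_\mfm(Q)=0$ for $p>0$. It follows that $H^{-q}_\mfm(Q\otimes K_{>q})=0$, so $H^{-q}_\mfm(E\otimes K_{>q})$ surjects onto $H^{-q}_\mfm(R\otimes K_{>q})$. By Proposition \ref{prop:factor}, the homogeneous map
\begin{equation}\label{eq:surj}
H^{-q}_\mfm(E'\otimes K_{>q})\to H^{-q}_\mfm(R\otimes K_{>q})
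\end{equation}
is surjective as well.

Finally, consider the exact sequence
\[
H^{-q}_\mfm(E'\otimes K)\to H^{-q}_\mfm(E'\otimes K_{>q})\to H^{1-q}_\mfm(E'\otimes K_{\le q}).
\]
The first term is $H_q(E'\otimes\kk)$, which lives in degrees at most $\rho+w^q$. The last term is a subquotient of a sum of modules $H^{n+1}_\mfm(S)\otimes E'_p\otimes K_i$ with $i\le q$. The top degree of $H^{n+1}_\mfm(S)$ is $-1-w^n$, so these live in degrees at most
\[
(-1-w^n)+(\rho+w^n)+w^q<\rho+w^q.
\]
The middle term therefore vanishes in degrees above $\rho+w^q$. The theorem follows from \eqref{eq:inj} and \eqref{eq:surj}.
\end{proof}

\subsection{Arbitrary weights}

\begin{thm}\label{thm:GLP}
Assume $\chr\kk\nmid w_0$, and let $C\subseteq\bfP(\bfw)$ be a non-degenerate integral curve with coordinate ring $R$. For $1\le q\le n$,
\[
\Tor_q^S(R,\kk)_j=0\qquad\text{for all } j>w_0\Lambda\deg(C)+w^q-w_n.
\]
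Moreover, $\wReg(C)$ and $\kReg(C)$ are less than $w_0\Lambda\deg(C)$.
\end{thm}

\begin{proof}
Let $A=R/(x_0-1)$. The ring $R[x_0^{-1}][u]/(u^{w_0}-x_0)$ is finite \'etale over $R[x_0^{-1}]$ and is isomorphic to $A[u^{\pm1}]$. Hence $A$ is reduced of pure dimension one.

Fix an integer $\kappa\ge1$ and a monic polynomial $p(y)$ of degree $\kappa$ with $p'\ne0$. After adding a constant to $p$, we may assume that $x_n$ is not identically equal to a critical value of $p$ on any component of $\Spec A$. Then $\widetilde A=A[y]/(p(y)-x_n)$ is free and generically \'etale over $A$, so it too is reduced of pure dimension one.

Let $\widetilde S=\kk[t,x_1,\dots,x_{n-1},y]$ have weights $1,\kappa w_1,\dots,\kappa w_{n-1},w_n$. Define $S\to\widetilde S$ by
\[
x_0\mapsto t^{\kappa w_0},\qquad x_i\mapsto x_i\quad(0<i<n),\qquad x_n\mapsto t^{\kappa w_n}p(y/t^{w_n}).
\]
This map multiplies degrees by $\kappa$ and makes $\widetilde S$ a finite free $S$-module. Put $\widetilde R=R\otimes_S\widetilde S$. Its minimal free resolution is that of $R$ with all degrees multiplied by $\kappa$. By flatness $t$ is a nonzerodivisor on $\widetilde R$, and $\widetilde R/(t-1)=\widetilde A$. Also
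\[
HS_{\widetilde R}(z)=HS_R(z^\kappa)\,\frac{(1-z^{\kappa w_0})(1-z^{\kappa w_n})}{(1-z)(1-z^{w_n})},
\]
so $\deg(\widetilde R)=w_0\deg(C)$.

Let $M=\max(\kappa w_{n-1},w_n)$ be the largest weight of $\widetilde S$, and let $D$ be the ordinary degree of $\Spec\widetilde A\subseteq\bfA^n$. For large $l$, the polynomials of ordinary degree at most $l$ span a subspace of $\widetilde A$ of dimension $Dl+O(1)$. This subspace lies in the image of $\widetilde R_{Ml}$. Therefore $D\le Mw_0\deg(C)$. The sum of the $q$ largest weights of $\widetilde S$ is at most $M+\kappa(w^q-w_n)$. If $\Tor_q^S(R,\kk)_j\neq0$, Theorem \ref{thm:affine} now gives
\[
\kappa j\le MD+\kappa(w^q-w_n)\le M^2w_0\deg(C)+\kappa(w^q-w_n).
\]
For $\kappa=1$ we have $M^2/\kappa=w_n^2$, and for $\kappa=\lceil w_n/w_{n-1}\rceil$ we have $M^2/\kappa=\kappa w_{n-1}^2$. This proves the first statement.

By local duality, $H^i_\mfm(R)_j\ne0$ implies that $\Tor_{n+1-i}(R,\kk)$ is nonzero in some degree at least $j+w^{n+1}$. Hence $H^1_\mfm(R)$ vanishes above degree $w_0\Lambda\deg(C)-w_n-w_0$, and $H^2_\mfm(R)$ vanishes above degree $w_0\Lambda\deg(C)-w_n-w_0-w_1$. Both regularity bounds follow.
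\end{proof}

\begin{remark}
If $\chr\kk$ divides $w_0$, then some other weight $w_i$ is prime to it. Using $x_i$ in place of $x_0$, the same proof gives the bounds with $w_i\Lambda$ in place of $w_0\Lambda$.
\end{remark}

Monomial curves show that the coefficient of $\deg(C)$ has the correct size.

\begin{prop}\label{prop:sharp}
Suppose $w_0=1$ or $\gcd(w_{n-1},w_n)=1$. Then $\bfP(\bfw)$ contains non-degenerate integral curves $C$ of arbitrarily large degree such that $I_C$ has a minimal generator of degree at least $w_0w_{n-1}w_n(\deg(C)-n)$.
\end{prop}

\begin{proof}
Let $g=\gcd(w_{n-1},w_n)$, and choose large integers $\alpha,\beta$ with $w_{n-1}\beta-w_n\alpha=g$. Let $R$ be the semigroup ring generated by the vectors
\[
v_i=(w_i,iw_i)\quad(0\le i\le n-2),\qquad v_{n-1}=(w_{n-1},\alpha),\qquad v_n=(w_n,\beta),
\]
graded by the first coordinate, and let $C=\Proj R$. The slopes of the $v_i$ strictly increase, so no $v_i$ is a sum of vectors of smaller weight. Hence $C$ is non-degenerate. The $v_i$ span a sublattice of $\mathbf Z^2$ whose index $\iota$ divides $g$, and counting lattice points gives $\deg(C)=\beta/(\iota w_n)$. This is at most $\beta/w_n$ and tends to infinity with $\beta$.

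Since $v_{n-1}$ lies between $v_0$ and $v_n$, some element of $I_C$ has a power of $x_{n-1}$ as a term. So some minimal generator has a term $x_{n-1}^s$, and it must have a second term of the same $\mathbf Z^2$-degree. Cancelling powers of $x_{n-1}$, we obtain
\[
s'v_{n-1}=rv_n+\sum_{i\le n-2}c_iv_i,\qquad 0<s'\le s,\quad r,c_i\ge0.
\]
The $c_i$ are not all zero. The integer $\omega=\sum c_iw_i$ is thus at least $w_0$ and divisible by $g$, so $\omega\ge w_0g$ under either hypothesis. Applying the functional $(a,b)\mapsto a\beta-bw_n$ gives $s'g\ge\omega(\beta-nw_n)$. The generator therefore has degree
\[
sw_{n-1}\ge w_0w_{n-1}(\beta-nw_n)\ge w_0w_{n-1}w_n(\deg(C)-n).\qedhere
\]
\end{proof}

\section{Varieties of minimal degree in divisible spaces}\label{sec:class}

In this section we classify the varieties of minimal degree and decide which are determinantal. As in \cite{BR}, we pass to a Veronese subring. The classification comes from following the variables of lower weight inside it.

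\begin{setup}\label{setup:div}
Let $\bfw=(m_0^{a_0},\dots,m_k^{a_k})$ be divisible, with $1=m_0<\dots<m_k=m$ and $a_0\ge2$. Put
\[
q_i=m_i/m_{i-1},\qquad e_0=a_0-1,\qquad e_i=q_ie_{i-1}+a_i.
\]
Let $X$ be a non-degenerate subvariety of dimension $d$ and codimension $c$, with coordinate ring $R$. The bound of Banks and Ramkumar \cite[Proposition 3.4]{BR} can be written as
\begin{equation}\label{eq:BR}
w_0\cdots w_n\deg(X)\ \ge\ \eta_c:=w_1\cdots w_{c+1}\Bigl(\frac1{w_1}+\dots+\frac1{w_{c+1}}\Bigr),
\end{equation}
and $X$ has \textbf{minimal degree} if equality holds. For $d\le a_k$, the bound reads $m^d\deg(X)\ge e_k+1-d$. We write $V_i=R_{m_i}$, $B=\kk[V_k]$, and $Z=\Proj B\subseteq\bfP(V_k)$.
\end{setup}

\begin{lemma}\label{lem:factor}
A monomial of degree at least $m_i$ in variables of weights $m_0,\dots,m_i$ has a factor of degree exactly $m_i$. Consequently, $V_{i-1}^{q_i}$ has codimension $a_i$ in $V_i$, and $R_{j+lm}=R_jV_k^l$ for $j,l\ge0$. In particular, $Z$ has dimension $d$ and degree $m^d\deg(X)$.
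\end{lemma}

\begin{proof}
Multiply the variables of the monomial together in order of decreasing weight. At each step, the next weight divides both the current degree and $m_i$, so the degree cannot jump over $m_i$. The other statements follow from this and non-degeneracy.
\end{proof}

\subsection{Tower scrolls}

For the rest of the section we assume $k\ge1$.

\begin{definition}\label{def:tower}
Let $1\le d\le a_k$. A \textbf{tower} consists of
\begin{itemize}
\item curves $\Gamma_0,\dots,\Gamma_k$ isomorphic to $\bfP^1$, and finite maps $\psi_i:\Gamma_i\to\Gamma_{i-1}$;
\item the line bundles $\mcE_i=\mcO(e_i)$ on $\Gamma_i$ for $i<k$, and a globally generated bundle $\mcE_k$ on $\Gamma_k$ of rank $d$ and degree $e_k+1-d$;
\item nonzero maps $\sigma_i:\psi_i^*\mcE_{i-1}^{\otimes q_i}\to\mcE_i$ for $1\le i\le k$.
\end{itemize}
Let $F$ be the function field of $\bfP(\mcE_k)$, and regard sections of $\mcE_k$ as sections of $\mcO_{\bfP(\mcE_k)}(1)$. Choose a nonzero section $\xi_0$ of $\mcE_0$ and set $\xi_i=\sigma_i(\xi_{i-1}^{q_i})$. Embed $H^0(\mcE_i)$ in $F[T]$ by $v\mapsto(v/\xi_i)T^{m_i}$. The \textbf{tower scroll} is $\Proj R$, where $R\subseteq F[T]$ is the graded $\kk$-algebra generated by these spaces.
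\end{definition}

Here $H^0(\mcE_i)$ has dimension $e_i+1$, and it contains the product $H^0(\mcE_{i-1})^{q_i}$ with codimension $a_i$. By the first statement of Lemma \ref{lem:factor}, $R_{m_i}=H^0(\mcE_i)$, and $R$ has exactly $a_i$ minimal generators of degree $m_i$. So a tower scroll is a non-degenerate subvariety of $\bfP(\bfw)$.

\begin{thm}\label{thm:class}
Suppose $d\le a_k$. Then $X$ has minimal degree if and only if one of the following holds.
\begin{enumerate}
\item $X$ is a tower scroll.
\item $\bfw=(1^2,2^{d+1})$ with $d\ge2$, and $R\cong\kk[s,t,su,tu,u^2,z_1,\dots,z_{d-2}]$, where $s,t,u$ have degree one and the $z_j$ have degree two.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1), $Z$ is the rational normal scroll defined by $\mcE_k$, of degree $e_k+1-d$. In case (2), $Z$ is a cone over the Veronese surface, of degree $4=e_1+1-d$. So $X$ has minimal degree in both cases.

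For the converse, Lemmas \ref{lem:hopf} and \ref{lem:factor} give $\dim V_i-1\ge q_i(\dim V_{i-1}-1)+a_i$. Hence
\[
m^d\deg(X)=\deg(Z)\ge\dim V_k-d\ge e_k+1-d.
\]
If $X$ has minimal degree, all of these inequalities are equalities. Thus $Z$ has minimal degree in $\bfP(V_k)$, and by Lemma \ref{lem:hopf}, $\Gamma_i=\Proj\kk[V_i]$ is a rational normal curve of degree $e_i$ for each $i<k$. Write $V_i=H^0(\Gamma_i,\mcE_i)$ for these $i$. If $\tau$ is a coordinate on $\Gamma_{k-1}$, then for some $f$,
\[
V_{k-1}^{q_k}=\langle f,f\tau,\dots,f\tau^e\rangle\subseteq V_k,\qquad e=q_ke_{k-1}\ge2.
\]
In particular, $Z$ lies on a quadric of rank three. So $Z$ is not a linear space, and if it is a quadric then it is a scroll. By the classical del Pezzo--Bertini theorem \cite{EH}, $Z$ is a possibly singular rational normal scroll or a cone over the Veronese surface.

Suppose $Z$ is a scroll. It is then the birational image of $\bfP(\mcE_k)$, where $\mcE_k$ is a globally generated bundle of rank $d$ and degree $e_k+1-d$ on $\Gamma_k=\bfP^1$, and $V_k=H^0(\mcE_k)$. On the generic ruling, $f,f\tau,f\tau^2$ are nonzero linear forms with $(f\tau)^2=f\cdot f\tau^2$. By unique factorization they are proportional, so $\tau\in\kk(\Gamma_k)$. The inclusions $V_{i-1}^{q_i}\subseteq V_i$ therefore give a chain $\kk(\Gamma_0)\subseteq\dots\subseteq\kk(\Gamma_k)$, which defines the maps $\psi_i$. They also give rational maps $\sigma_i$ from $\psi_i^*\mcE_{i-1}^{\otimes q_i}$ to $\mcE_i$. Each $\sigma_i$ takes a generating set of sections to regular sections, so it is regular. We have constructed a tower. Taking $T=\xi_0$ to be a nonzero element of $V_0$ identifies its algebra with $R$.

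Suppose instead that $B=\kk[\langle s,t,u\rangle^2,z_1,\dots,z_{d-2}]$, and give the $z_j$ degree two. Write $\tau=g/h$ with $g,h$ coprime forms of the same positive degree in $\kk[s,t,u,z_1,\dots,z_{d-2}]$. Since $f\tau^e$ is a polynomial, $h^e$ divides $f$, which has degree two. Hence $e=2$, and after a linear change of coordinates we have $h=s$, $g=t$ and $f=s^2$. As $e_i\ge3$ for $i\ge1$, the equality $q_ke_{k-1}=2$ forces $k=1$, $m=2$ and $a_0=2$. Then $V_0=\langle x,x\tau\rangle$ with $x^2=f$. Sending $x$ to $s$ identifies $R$ with the ring in (2).
\end{proof}

\begin{example}
For curves in $\bfP(1,1,2,2)$ we have $e_0=1$ and $e_1=4$, so $\psi_1$ has degree one or two. In the first case $\sigma_1$ is a binary quadric, with either two distinct roots or a double root. In the second case $\sigma_1$ is an isomorphism, and $\psi_1$ is unique up to coordinates if $\chr\kk\ne2$. In that characteristic range, the three curves of \cite[Example 3.7]{BR} are therefore the only curves of minimal degree in this space.
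\end{example}

The remaining dimensions contribute only cones.

\begin{prop}\label{prop:cone}
Suppose $d>a_k$, and let $\bfw'=(m_0^{a_0},\dots,m_{k-1}^{a_{k-1}})$. Then $X$ has minimal degree if and only if it is the cone over a variety of minimal degree in $\bfP(\bfw')$.
\end{prop}

\begin{proof}
Write $\operatorname{Deg}$ for the degree multiplied by the product of the ambient weights. Let $R'\subseteq R$ be generated by the variables of weight less than $m$. Then $X'=\Proj R'$ is non-degenerate in $\bfP(\bfw')$, of dimension $d'\ge d-a_k\geq 1$ and codimension $c'=c-a_k+d-d'\le c$. The ring $R$ contains a polynomial ring over $R'$ in $d-d'$ variables of weight $m$. Comparing Hilbert series and using \eqref{eq:BR}, we get
\[
\operatorname{Deg}(X)\ge m^{c-c'}\operatorname{Deg}(X')\ge m^{c-c'}\eta_{c'}.
\]
We have $c'=c$ exactly when $X$ is the cone over $X'$. In that case $\operatorname{Deg}(X)=\operatorname{Deg}(X')$, so $X$ has minimal degree if and only if $X'$ does.

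Suppose that $X$ has minimal degree and $c'<c$. Since $d>a_k$, we have $w_{c+1}\le m/2$. So for $1\le j\le c$,
\[
\frac{\eta_j}{\eta_{j-1}}=w_{j+1}+\Bigl(\frac1{w_1}+\dots+\frac1{w_j}\Bigr)^{-1}\le\frac m2+1\le m,
\]
with equality throughout only if $j=1$ and $m=2$. The inequality $\eta_c\ge m^{c-c'}\eta_{c'}$ thus forces $c=1$ and $\eta_1=2$. Then $X$ is a hypersurface whose equation has degree two and lies in $\mfm^2$. This equation involves only variables of weight one, so $c'=1$, a contradiction.
\end{proof}

\subsection{The Cohen--Macaulay case}

Consider a matrix over $S$ with two rows, in which the two entries of each column are homogeneous of the same degree. Following \cite{BR}, it is \textbf{$1$-generic} if its column degrees form a subsequence of $\bfw$ and every nontrivial $\kk$-linear combination of its rows is a regular sequence. A \textbf{determinantal scroll} is a subvariety whose ideal is generated by the $2\times2$ minors of such a matrix.

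We use the following facts. The minors of a $1$-generic matrix with $c+1$ columns define a Cohen--Macaulay ring of codimension $c$ \cite[Proposition 4.5]{BR}. If the column degrees are $w_1,\dots,w_{c+1}$, then the Eagon--Northcott resolution shows that this ring has degree $\eta_c/(w_0\cdots w_n)$; see \cite[Corollary 5.2]{BR}, whose computation does not use integrality.

\begin{thm}\label{thm:ACM}
Let $X$ have minimal degree, with $d\le a_k$. The following are equivalent.
\begin{enumerate}
\item $X$ is a determinantal scroll.
\item $R$ is Cohen--Macaulay.
\item $R$ satisfies Serre's condition $S_2$.
\item $X$ is a tower scroll in which every $\psi_i$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear from the above.

Assume (3). The ring in Theorem \ref{thm:class}(2) is not $S_2$: it does not contain $u$, but $u$ is multiplied into it by the ideal $(s,t,su,tu)$, which has height two. So $X$ is a tower scroll and $B$ is normal. The module $N=\bigoplus_lR_{1+lm}=V_0B$ is a direct summand of $R$ over $B$. It is therefore $S_2$, so $N=\bigcap N_{\mathfrak p}$, where $\mathfrak p$ runs over the primes of $B$ of height one. Let $\psi:\Gamma_k\to\Gamma_0$ be the composite map, and embed $H^0(\psi^*\mcE_0)$ in $F\cdot T$ as in Definition \ref{def:tower}. Each valuation ring $B_{\mathfrak p}$ has a center on $\Gamma_k$, and some element of $V_0$ generates $\psi^*\mcE_0$ at that point. Hence $H^0(\psi^*\mcE_0)\subseteq N_{\mathfrak p}$ for all $\mathfrak p$, and so $H^0(\psi^*\mcE_0)=V_0$. Comparing dimensions gives $\deg\psi=1$, which proves (4).

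Assume (4), and identify all the $\Gamma_i$ with one line with homogeneous coordinates $\alpha,\beta$. Let $U_i=H^0(\mcE_i(-1))$, so that $\alpha U_i$ and $\beta U_i$ are subspaces of $V_i$. The map $\sigma_i$ embeds the space
\[
V_{i-1}^{q_i-1}U_{i-1}=H^0(\mcE_{i-1}^{\otimes q_i}(-1))
\]
in $U_i$, with codimension $a_i$ for $0<i<k$ and codimension $a_k+1-d$ for $i=k$. Choose a basis of $U_0$ and bases of complements to these subspaces. For each chosen element $u$, lift $\alpha u$ and $\beta u$ to homogeneous elements of $S$ and use them as a column. The resulting matrix $M$ has column degrees $w_1,\dots,w_{c+1}$, and its minors lie in $I_X$.

We show by induction on $k$ that $M$ is $1$-generic and that its minors generate $I_X$. For $k=0$ and $d=1$, the construction gives the usual matrix of a rational normal curve. For $k\ge1$, let $S'\subseteq S$ be generated by the variables of weight less than $m$. The ideal $I_X\cap S'$ defines the curve obtained by omitting the top of the tower, so by induction it is generated by minors of $M$. By non-degeneracy, it contains $(I_X)_m$.

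A nontrivial combination of the rows of $M$ corresponds to a nonzero linear form $\ell$ in $\alpha,\beta$. Let $\mathfrak q\subseteq S$ be the ideal generated by its entries. It contains all minors of $M$, hence contains $(I_X)_m$. By the choice of the bases, $\mathfrak qR$ contains $\ell U_k$, which has codimension $d$ in $V_k$. Therefore $\dim_\kk(S/\mathfrak q)_m\le d$. The $m$-th Veronese subring of $S/\mathfrak q$ is generated by this space, so $S/\mathfrak q$ has Krull dimension at most $d$. Since $\mathfrak q$ has $n+1-d$ generators, they form a regular sequence, and $M$ is $1$-generic.

The ideal of minors of $M$ is now unmixed, is contained in $I_X$, and has the same codimension and degree as $I_X$. The two ideals are therefore equal, which proves (1).
\end{proof}

Theorem \ref{C} follows from Theorem \ref{thm:ACM}, Proposition \ref{prop:cone} and the classical del Pezzo--Bertini theorem. Indeed, a cone is arithmetically Cohen--Macaulay exactly when its base is, and a cone over a determinantal scroll is again a determinantal scroll.

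\section{Degree and regularity in divisible spaces}\label{sec:div}

Banks and Ramkumar ask how the regularity of a variety of minimal degree depends on whether it is arithmetically Cohen--Macaulay \cite[Question 6.11]{BR}. We show that for curves the Koszul regularity does not depend on this, while for surfaces the difference can be arbitrarily large. We keep Setup \ref{setup:div} with $n\ge2$, and note that $\delta_{\min}=e_k/m$.

\begin{thm}\label{thm:div}
A non-degenerate integral curve $C$ in a divisible space satisfies
\[
\kReg(C)\le m+m^2(\deg(C)-\delta_{\min}).
\]
If $C$ has minimal degree, then $\kReg(C)=m$.
\end{thm}

\begin{proof}
Give $B$ its standard grading, and put $r=m\deg(C)-e_k+1$. The curve $Z$ has degree $m\deg(C)$ and spans a projective space of dimension at least $e_k$. By \cite{GLP}, $B$ is $r$-regular.

Fix a nonzero $x\in R_1$. For $0\le j<m$, let $N_j=R_jB$, with $R_{j+lm}$ placed in degree $l$. Then $R=\bigoplus_jN_j$, and we have exact sequences
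\[
0\to B\xrightarrow{\,x^j\,}N_j\to Q_j\to0.
\]
The module $Q_j$ is generated in degree zero. It is killed by $x^m\in B_1$, since $x^{m-j}R_j\subseteq B$. So $Q_j$ is a quotient of a sum of copies of $B/(x^m)$, which is one-dimensional and $r$-regular. Hence $H^2_\mfm(Q_j)=0$, and $H^1_\mfm(Q_j)_l=0$ for $l\ge r$. It follows that $H^1_\mfm(N_j)_l=0$ for $l\ge r$ and $H^2_\mfm(N_j)_l=0$ for $l\ge r-1$. In the grading of $R$, this says that $H^1_\mfm(R)$ vanishes in degrees at least $mr$, and $H^2_\mfm(R)$ in degrees at least $mr-m$. Thus $\kReg(C)\le mr$, which is the stated bound.

If $C$ has minimal degree, then $Z$ is a rational normal curve of degree $e_k$, and $N_{m-1}$ defines a line bundle $\mcO_{\bfP^1}(b)$ on it. The $m$-fold product of $N_{m-1}$ in $R$ lies in $B(m-1)$, so $mb\le(m-1)e_k$. Hence $b-e_k\le-\delta_{\min}<-1$, and
\[
H^2_\mfm(R)_{-1}=H^1(\bfP^1,\mcO(b-e_k))\ne0.
\]
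This gives $\kReg(C)\ge m$.
\end{proof}

\begin{example}
Suppose $k\ge1$ and $a_k\ge2$. Then in every possible degree, the bound is attained to within $m-1$. For an integer $D>e_k$, let $R\subseteq\kk[\tau,T]$ be generated by
\[
V_i=\langle1,\tau,\dots,\tau^{e_i}\rangle T^{m_i}\quad(i<k),\qquad
V_k=\langle1,\tau,\dots,\tau^{e_k-2},\tau^{D-1},\tau^D\rangle T^m.
\]
This defines a non-degenerate curve $C$ of degree $D/m$, and $Z$ is a smooth rational curve. For $l=D-e_k$, the monomial $\tau^{lD-l-1}T^{lm}$ is missing from $V_k^l$. So $H^1_\mfm(R)_{lm}\ne0$, and $\kReg(C)\ge1+m^2(\deg(C)-\delta_{\min})$.
\end{example}

The next two examples show that Theorem \ref{thm:div} needs both dimension one and divisibility. In each we use that a binomial is a minimal generator of a toric ideal if its two terms are coprime and are the only monomials of their multidegree.

\begin{example}\label{ex:surface}
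For $\lambda\ge1$, let $R\subseteq\kk[s,t,z]$ be generated by $x_1=s^\lambda$ and $x_2=t^\lambda$ in degree one, and by $\langle s,t\rangle^{2\lambda}$, $y_1=sz$ and $y_2=tz$ in degree two. This is a tower scroll with $\mcE_1=\mcO(2\lambda)\oplus\mcO(1)$ and $\deg\psi_1=\lambda$. It is therefore a surface $X$ of minimal degree in $\bfP(1^2,2^{2\lambda})$. The binomial $x_1y_2^\lambda-x_2y_1^\lambda$ is a minimal generator of $I_X$ of degree $2\lambda+1$. By \cite{BEb}, the ideal $I_X$ is generated in degrees less than $\kReg(X)+w^2=\kReg(X)+4$, so $\kReg(X)\ge2\lambda-2$. The determinantal surfaces of minimal degree in the same space have Koszul regularity two \cite[Section 5.2]{BR}.
\end{example}

\begin{example}
Let $\bfw=(1,m-1,m^{m-1})$ with $m\ge3$. Any non-degenerate curve in $\bfP(\bfw)$ has $\dim R_m\ge m+1$, so its degree is at least one by Lemma \ref{lem:hopf}. This minimum is attained by
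\[
R=\kk[\,T,\ \tau^{m-1}T^{m-1},\ \tau^jT^m : 1\le j\le m,\ j\ne m-1\,].
\]
With $y=\tau^{m-1}T^{m-1}$ and $z=\tau^mT^m$, the binomial $y^m-z^{m-1}$ is a minimal generator of degree $m(m-1)$. The bound of Theorem \ref{A} is $m^2$. So without divisibility, a curve of minimal degree and large codimension can nearly attain the general bound.
\end{example}

We close with the two points on which Theorem \ref{A} is not known to be optimal. When $w_{n-1}\nmid w_n$, a factor smaller than $\frac32$ separates it from Proposition \ref{prop:sharp}.

\begin{question}
Does Theorem \ref{A} hold with $w_{n-1}w_n$ in place of $\Lambda$ for all weights?
\end{question}

The hypothesis on the characteristic is used only to ensure that $R/(x_0-1)$ is reduced.

\begin{question}
Does Theorem \ref{A} hold when the characteristic divides $w_0$?
\end{question}

\end{document}
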